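# Optimal remainders in the semiclassical trace formula for the Bochner–Schrödinger operator: rough test functions and Lipschitz potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kordyukov proved that the diagonal kernel of $\varphi(H_p)$, where $H_p=p^{-2}\Delta^{L^p\otimes E}+V$, has a complete asymptotic expansion when $\varphi$ and $V$ are smooth. We prove the expansion for test functions of any finite smoothness, down to bounded variation, with the best possible exponent in the remainder. The potential is matrix valued, and nothing is assumed about turning points or eigenvalue crossings. In dimension $d\ge3$ we also prove the Weyl law with the sharp remainder $O(p^{d-1})$ for potentials that are only Lipschitz. For $-h^2\Delta+V$ on $\mathbb R^d$ this confirms an expectation of Mikkelsen.

## 1. Introduction

Let $(X,g)$ be a Riemannian manifold of dimension $d$. Let $L$ and $E$ be Hermitian bundles of ranks $1$ and $m$ with Hermitian connections. All three have bounded geometry. For a self-adjoint endomorphism $V$ of $E$, put
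$$H_p=p^{-2}\Delta^{L^p\otimes E}+V,\qquad h=1/p,\qquad \mu_{p,x}(\varphi)=p^{-d}K_{\varphi(H_p)}(x,x)\in\operatorname{End}E_x ,$$
where $K$ denotes the Schwartz kernel. The main theorem of Kordyukov [K] states that for $V\in C_b^\infty$ and $\varphi\in C_c^\infty(\mathbb R)$,
$$\mu_{p,x}(\varphi)\sim\sum_{r\ge0}p^{-r}f_r(\varphi,x),\qquad f_0(\varphi,x)=(2\pi)^{-d}\int\varphi(|\xi|^2+V(x))\,d\xi, \tag{1.1}$$
uniformly in $x$. It extends the Euclidean results of Helffer–Robert [HR] and Helffer–Purice [HP].

### Previous results for non-smooth data

*Rough test functions.* Sharp asymptotics of spectral projectors and Riesz means are known for systems under microhyperbolicity assumptions (Ivrii [I1]; see also [ADF]). For pointwise asymptotics of $H_p$ at energy $\lambda$, the assumption is that $\lambda$ stays away from $\operatorname{spec}V(x)$.

For smooth **scalar** operators, Ivrii [I2] removes this assumption by rescaling. For test functions of Riesz type he obtains the exponents of Theorem 1 below. His rescaling divides the operator by $|V(x)-\lambda|$. It is not available when one eigenvalue of $V(x)-\lambda$ is small and another is not.

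*Rough potentials.* On compact manifolds, Bronstein and Ivrii [BI, I3] obtain the remainder $O(h^{1-d})$ for the counting function when the first derivatives of the coefficients have modulus of continuity $O(1/|\log t|)$. On $\mathbb R^d$, $d\ge3$, Mikkelsen obtains it for scalar $V\in C^{1,1/2}$ [M1], and for localized magnetic traces when $V\in C^{5,\alpha}$ [M2]. For Lipschitz $V$ he obtains $O(h^{2/3-d})$ and states that he expects the sharp estimate [M1, §1.2].

### Results

Let $\|\varphi\|_{(1)}$ be the total variation of $\varphi$. For $\sigma>1$ and continuous $\varphi$, let
$$\|\varphi\|_{(\sigma)}=\|\varphi\|_{L^1}+\sup_{t>0}t^{-\sigma}\|\Delta_t^k\varphi\|_{L^1},$$
where $\Delta^k_t$ is the finite difference of a fixed order $k>\sigma$. This is the norm of the Besov space $B^\sigma_{1,\infty}$. It is finite for the Riesz function $(\lambda-t)_+^{\sigma-1}$, cut off smoothly below the spectrum.

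**Theorem 1.** *Let $V\in C_b^\infty$, $d\ge1$ and $\sigma\ge1$, and let $I$ be a compact interval. Put*
$$s_*=\frac{d+2\sigma-2}{3},\qquad s=\min\{\sigma,s_*\}.$$

*(a) The coefficients $f_r$, $r<s$, extend by mollification to all $\varphi$ supported in $I$ with $\|\varphi\|_{(\sigma)}<\infty$. For all such $\varphi$, all $x\in X$ and all $p\ge2$,*
$$\Big|\mu_{p,x}(\varphi)-\sum_{0\le r<s}p^{-r}f_r(\varphi,x)\Big|\le C\,p^{-s}\,\|\varphi\|_{(\sigma)}. \tag{1.2}$$
*In the exceptional case where $\sigma>1$ and $s=s_*\in\mathbb Z$, the right side is to be multiplied by $\log p$.*

*(b) If $d\ge3$ and $\operatorname{dist}(\operatorname{supp}\varphi,\operatorname{spec}V(x))\ge c>0$, then (1.2) holds with $s$ replaced by $\sigma$, without a logarithm.*

*(c) For every $d$ and $\sigma$, the exponent $s$ in (a) is best possible.*

Letting $\sigma\to\infty$ recovers (1.1), and integrating over a compact $X$ gives the corresponding trace formula.

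Put $c_d=(2\pi)^{-d}\operatorname{vol}\{|\xi|\le1\}$ and
$$\mathcal R_p(x,\lambda)=\mu_{p,x}(1_{(-\infty,\lambda]})-c_d\,(\lambda-V(x))_+^{d/2}.$$
The case $\sigma=1$ gives the pointwise Weyl law $\mathcal R_p=O(p^{-1})$ for every smooth matrix potential when $d\ge3$. The second theorem weakens the smoothness of $V$.

**Theorem 2.** *Let $d\ge3$, and let $\lambda$ range over a bounded set.*

*(a) If $V$ is bounded and Lipschitz, then $|\mathcal R_p(x,\lambda)|\le Cp^{-1}\log p$ for all $x\in X$ and $p\geq 2$. The constant depends on $V$ only through its Lipschitz norm. For $d=3$ the logarithm cannot be removed from this uniform estimate.*

*(b) For the same $V$ and every $\theta\in C_c^\infty(X)$,*
$$\Big|\int\theta\,\operatorname{tr}\mathcal R_p(x,\lambda)\,dv_X\Big|\le Cp^{-1}.$$

*(c) Let $V$ be locally integrable and bounded below, and define $H_p$ by its quadratic form. Suppose that $V$ is Lipschitz near a compact set $X_0$, and that $V\ge\lambda+c$ outside $X_0$ for some $c>0$. Then the number of eigenvalues of $H_p$ in $(-\infty,\lambda]$ is*
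$$N_p(\lambda)=c_d\,p^d\int_X\operatorname{tr}(\lambda-V)_+^{d/2}\,dv_X+O(p^{d-1}).$$

**What is new.** Theorem 1 treats arbitrary matrix potentials, including turning points and crossings, uniformly over Besov balls of test functions. Part (b) is the microhyperbolic case and is included for completeness. To my knowledge, Theorem 2 is new even for scalar potentials on $\mathbb R^d$ without a magnetic field.

**Method.** We use the localization of [K] and a version of Ivrii's multiscale idea in which only the frequency is decomposed. At each frequency scale we commute the operator with two *scalar* operators: a Morawetz multiplier [Mo, PV], and a resolvent form of the Galilean operator $x-2tD$ [GV]. The constant matrix $V(x)$ drops out of both commutators, so its size and multiplicities play no role.

## 2. Models and frequency scales

Adding a constant, assume $V\ge1$. Fix $T$ so that $I$ and all values of $\lambda$ lie in $(1-T,T-1)$. Write
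$$D=-i\partial,\qquad \vartheta=\min\{1,d/3\},\qquad \kappa_1=\sqrt{T+2}.$$
Unmarked norms are $L^2$ norms, and inner products are linear in the first variable.

### Models

A *smooth model* is a family of self-adjoint operators $P\ge1$ on $L^2(\mathbb R^d_Z,\mathbb C^m)$ of the form
$$P=D^2+\sum_{|\alpha|\le2}w_\alpha(hZ,h)D^\alpha .$$
We require that:

- $w_\alpha\in C_b^\infty(\mathbb R^d\times[0,1])$;
- the second order part of $P$ is scalar and uniformly elliptic;
- $w_\alpha(0,0)=0$ for $\alpha\ne0$, and $V_0:=w_0(0,0)\ge1$.

In a *Lipschitz model*, $w_0$ may also contain a bounded Lipschitz function of its first variable. We put $P_0=D^2+V_0$.

We call $P$ a model *of $H_p$ at $x$* if $H_p$ becomes $P$ on a ball of fixed radius about $x$, after choosing coordinates $hZ$ centred at $x$, choosing a unitary trivialization, and conjugating by the square root of the volume density.

The *normal model* uses normal coordinates and radial parallel transport. Outside a small ball, the metric is interpolated to the Euclidean one, the connection forms to $0$, and $V$ to $V_0=V(x)$; compare [K, §§2–3]. Its bounds are uniform in $x$.

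For a smooth model, Taylor's formula gives $P\sim\sum h^rP_r$, where the $P_r$ are symmetric and have polynomial coefficients of degree at most $r$. In the normal model the metric is Euclidean to first order and the connection forms vanish at the centre. Hence, with $R^L$ the curvature of $L$,
$$P_1=Z\cdot\nabla V(x)-\sum_{j,k} R^L_{jk}(x)Z_j\partial_k . \tag{2.1}$$

### Scales and packets

For $0<\kappa\le\kappa_1$ put $\epsilon=h/\kappa^3$. The unitary dilation $Y=\kappa Z$ turns $\kappa^{-2}P$ and $\kappa^{-2}P_0$ into
$$Q=D^2+\kappa^{-2}W,\qquad W=\sum_\alpha w_\alpha(\epsilon\kappa^2Y,h)(\kappa D)^\alpha,\qquad Q_0=D^2+\kappa^{-2}V_0 .$$
It turns $\kappa^{-2}h^rP_r$ into $\epsilon^rQ_r$. For $r\ge1$, the polynomials in $Q_r$ have coefficients $O(\kappa^{2r-2})=O(1)$. Likewise, for $N\geq1$,
$$Q-\sum_{r<N}\epsilon^rQ_r\quad\text{has coefficients}\quad O(\epsilon^N\langle Y\rangle^N). \tag{2.2}$$
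For Lipschitz models, (2.2) holds with $N=1$.

A *packet* is a function $a$ with $\hat a\in C_c^\infty(\mathbb R^d,\mathbb C^m)$. It is *annular* if $0\notin\operatorname{supp}\hat a$. Implicit constants may depend on the Fourier supports and seminorms of packets, but not on $h$, $\kappa$, $x$ or the spectral parameter.

Write $R=(Q-\zeta)^{-1}$, $R_0=(Q_0-\zeta)^{-1}$ and $\eta=|\operatorname{Im}\zeta|$. For packets $a,b$, define
$$u_0=R_0b,\qquad u_r=-R_0\sum_{j=1}^rQ_ju_{r-j}, \tag{2.3}$$
$$F=F_{a,b}=\langle Rb,a\rangle,\qquad F_r=\langle u_r,a\rangle,\qquad \rho_N=F-\sum_{r<N}\epsilon^rF_r .$$
Exchanging $a$ with $b$ and $\zeta$ with $\bar\zeta$ conjugates these quantities. Finally let
$$\gamma_b(\zeta)=\operatorname{dist}\big(\zeta,\{|\xi|^2+\kappa^{-2}\nu:\ \xi\in\operatorname{supp}\hat b,\ \nu\in\operatorname{spec}V_0\}\big)\ge\eta .$$

**Lemma 1 (perturbation theory).** *With $\gamma=\gamma_a$ or $\gamma=\gamma_b$,*
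$$|F_r|\lesssim\gamma^{-1}(1+\gamma^{-1})^{2r},\qquad |\rho_N|\lesssim\epsilon^N\eta^{-1}\gamma^{-1}(1+\gamma^{-1})^{2N-1}. \tag{2.4}$$
*If $\gamma_b\gtrsim1$, then $\|(Q-Q_0)R_0b\|\lesssim\epsilon$ and $\|Rb\|\lesssim1+\epsilon/\eta$. If $a$ or $b$ is annular and $\eta\lesssim1$, then $|\partial_\zeta^nF_r|\lesssim1$ for every $n\ge0$.*

*For Lipschitz models the same statements hold with $r=0$ and $N=1$.*

*Proof.* On $\operatorname{supp}\hat b$, each $\xi$-derivative of the symbol of $R_0$ costs a factor $1+\gamma_b^{-1}$. Induction in (2.3) gives
$$\|\langle Y\rangle^kD^\alpha u_r\|\lesssim\gamma_b^{-1}(1+\gamma_b^{-1})^{2r+k}.$$
By (2.2),
$$\Big\|(Q-\zeta)\sum_{r<N}\epsilon^ru_r-b\Big\|\lesssim\epsilon^N\gamma_b^{-1}(1+\gamma_b^{-1})^{2N-1}.$$
Since $\|R\|\le\eta^{-1}$, this proves (2.4) and the two bounds following it.

Now let $a$ be annular. The function $\hat u_r$ is a finite sum of terms $\mathcal A(|\xi|^2-\zeta)c(\xi)$. Here $c$ is bounded in $C_c^\infty$, and $\mathcal A(t)$ is a product of bounded constant matrices and at most $2r+1$ factors $(t+\kappa^{-2}V_0)^{-1}$. On $\mathcal A(|\xi|^2-\zeta)$, the derivative $\partial_\zeta$ acts as $-\frac12|\xi|^{-2}\xi\cdot\partial_\xi$. Integration by parts therefore gives $|\partial^n_\zeta F_r|\lesssim\eta^{-2r-1}$ for all $n$. Integrating vertically $2r+2$ times from $\eta=1$ gives the claim. ∎

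**Lemma 2 (spectral clusters).** *For a smooth or Lipschitz model, a packet $b$ and any bounded interval $\mathcal I$,*
$$\|1_{\mathcal I}(Q)b\|^2\lesssim(|\mathcal I|+\epsilon)^\vartheta,\qquad \|R(\zeta)b\|^2\lesssim(\eta+\epsilon)^\vartheta\eta^{-2}.$$
*The same bounds hold for $Q_0$.*

*Proof.* The second bound follows from the first by dividing $\mathbb R$ into intervals of length $\eta$. The statement for $Q_0$ is a special case, because $P_0$ is a model. We may assume $\epsilon\le1$.

Let $\phi=(\ell^2+|Y|^2)^{1/2}$ with $\ell\ge1$ fixed. Let $c\in C_c^\infty$ be real and equal to $1$ on $\operatorname{supp}\hat b$. Put
$$\mathcal M=c(D)(\nabla\phi\cdot D+D\cdot\nabla\phi)c(D).$$
This is a scalar operator. Its kernel, with all its derivatives, is $O(\langle Y-Y'\rangle^{-\infty})$. The kernel of $[D^\alpha,\mathcal M]$ has an additional factor $\langle Y\rangle^{-1}$, because $\partial^\beta\phi=O(\langle Y\rangle^{-1})$ for $|\beta|\ge2$.

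As functions of $Y$, all $w_\alpha$ have Lipschitz constant $O(\epsilon\kappa^2)$. For $\alpha\ne0$, their higher derivatives obey the same bound, and $|w_\alpha|\lesssim\epsilon\kappa^2\langle Y\rangle$. Applying Schur's test to
$$[w_\alpha D^\alpha,\mathcal M]=[w_\alpha,\mathcal M]D^\alpha+w_\alpha[D^\alpha,\mathcal M]$$
gives $\|[\kappa^{-2}W,\mathcal M]\|\lesssim\epsilon$.

Let $u$ be a unit vector in the range of $1_{\mathcal I}(Q)$, and let $U=c(D)u$. Since $\mathcal M$ is bounded, $\langle i[Q,\mathcal M]u,u\rangle=O(|\mathcal I|)$. Computing $i[D^2,\mathcal M]$, we obtain
$$\int\Big(4\sum_{j,k}\phi_{jk}\,\partial_jU\cdot\overline{\partial_kU}-(\Delta^2\phi)|U|^2\Big)dY\le C(|\mathcal I|+\epsilon). \tag{2.5}$$
The Hessian satisfies $(\phi_{jk})\ge\ell^2\phi^{-3}$, and
$$-\Delta^2\phi=(d-1)(d-3)\phi^{-3}+6(d-3)\ell^2\phi^{-5}+15\ell^4\phi^{-7}.$$
If $d\ge3$, take $\ell=1$. Then (2.5) bounds $\|\phi^{-7/2}U\|^2$, and hence $|\langle u,b\rangle|^2=|\langle U,b\rangle|^2$. This proves the lemma for $d\ge3$.

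Let $d\le2$. Suppose first that $b$ is annular, and choose $c$ vanishing near $0$. Then $U=\sum k_j*\partial_jU$ with fixed Schwartz functions $k_j$. Since $\phi(Y)\le\phi(Y')(1+|Y-Y'|)$, we have $\|\phi^{-3/2}U\|\le C\|\phi^{-3/2}\nabla U\|$ with $C$ independent of $\ell$. Also $|\Delta^2\phi|\le C_d\phi^{-3}$. For a large fixed $\ell$, (2.5) therefore gives $\|1_{\mathcal I}(Q)b\|^2\lesssim|\mathcal I|+\epsilon$.

Decompose a general packet into pieces of frequency $\asymp2^{-j}$, $j\ge0$. At scale $2^{-j}\kappa$, the $j$th piece is $2^{-jd/2}$ times an annular packet from a bounded family. At that scale $|\mathcal I|$ and $\epsilon$ become $4^j|\mathcal I|$ and $8^j\epsilon$. Thus
$$\|1_{\mathcal I}(Q)b\|\lesssim\sum_j2^{-jd/2}\min\{1,8^j(|\mathcal I|+\epsilon)\}^{1/2}\lesssim(|\mathcal I|+\epsilon)^{d/6}.\qquad∎$$

Let $\Pi$ and $\Pi_0$ be the spectral projectors of $Q$ and $Q_0$ for $(-\infty,\lambda/\kappa^2]$. Put
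$$\mathcal E(a,b)=\langle(\Pi-\Pi_0)b,a\rangle,\qquad \zeta_\pm(\eta)=\lambda/\kappa^2\pm i\eta .$$
The next lemma is a form of Pleijel's formula [P]. It holds for any two self-adjoint operators.

**Lemma 3.** *For $\eta_0>0$,*
$$\mathcal E(a,b)=-\frac1{2\pi}\sum_\pm\Big(\int_{\eta_0}^\infty\rho_1(\zeta_\pm(\eta))\,d\eta+\eta_0\rho_1(\zeta_\pm(\eta_0))\Big)+O\big(\eta_0^2\|Ra\|\|Rb\|+\eta_0^2\|R_0a\|\|R_0b\|\big),$$
*where the resolvents in the error term are taken at $\zeta_+(\eta_0)$.*

*Proof.* For real $t$,
$$1_{t\le0}=\frac12-\frac1\pi\arctan\frac t{\eta_0}-\frac1\pi\frac{\eta_0t}{t^2+\eta_0^2}+O\Big(\frac{\eta_0^2}{t^2+\eta_0^2}\Big),\qquad \arctan\frac t{\eta_0}=\int_{\eta_0}^\infty\frac{t\,d\eta}{t^2+\eta^2}.$$
Apply this to $Q-\lambda/\kappa^2$ and $Q_0-\lambda/\kappa^2$, subtract, and use Cauchy–Schwarz. ∎

## 3. Reduction to packets

Fix a real radial $\chi\in C_c^\infty$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Let $\delta$ be the Dirac mass at $Z=0$, and put $\delta_\kappa=\chi(D/\kappa)\delta$. Below, $v$ and $v'$ are unit vectors in $\mathbb C^m$. Lipschitz models are used only for $d\ge3$ and $\sigma=1$.

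Let $\Pi_T=1_{(-\infty,T]}(P)$. Elliptic regularity gives the following uniformly bounded maps:

- $P^{-k}:L^2\to L^\infty$ for large $k$;
- $\Pi_T:L^2\to W^{2,q}$ for $2\le q<\infty$;
- for smooth models, $\Pi_T:L^2\to H^k$ for all $k$.

**Lemma 4.** *The norm $\|\Pi_T(\delta-\delta_{\kappa_1})v\|$ is $O(h^\infty)$ for smooth models and $O(h)$ for Lipschitz models.*

*Proof.* Run the recursion (2.3) at scale $\kappa=1$ with $b=(\delta-\delta_{\kappa_1})v$. The $\hat u_r$ are symbols of order $-2$ supported in $|\xi|\ge\kappa_1$. They are holomorphic in $\operatorname{Re}\zeta<T+2$. On a circle surrounding $[1,T]$ in this half-plane, Taylor's formula gives
$$(P-\zeta)\sum_{r<N}h^ru_r=b+h^Ne(\zeta),$$
with $e(\zeta)$ bounded in some $H^{-k}$. Apply $(P-\zeta)^{-1}\Pi_T$ and integrate over the circle. The left side integrates to zero, so $\|\Pi_Tb\|=O(h^N)$.

In the Lipschitz case take $N=1$. Now $|u_0|\lesssim|Z|^{2-d}\langle Z\rangle^{-\infty}$, and $P-P_0$ has coefficients $O(h\langle Z\rangle)$. So $e(\zeta)$ is bounded in the dual of $W^{2,d}$, and the same argument applies. ∎

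**Lemma 5.** *If $P$ is a model of $H_p$ at $x$, and $\varphi$ is supported in $[-T,T]$, then*
$$\langle\mu_{p,x}(\varphi)v,v'\rangle=\langle\varphi(P)\delta_{\kappa_1}v,\delta_{\kappa_1}v'\rangle+O\big(h^{\sigma-1+\vartheta}\|\varphi\|_{(\sigma)}\big).$$

*Proof.* By Lemma 4 we may replace $\delta_{\kappa_1}$ by $\delta$. By polarization we may take $v=v'$. Let $\mu$ and $\mu'$ be the images under $t\mapsto k=\sqrt t$ of the positive measures $\varphi\mapsto\langle\mu_{p,x}(\varphi)v,v\rangle$ and $\varphi\mapsto\langle\varphi(P)\delta v,\delta v\rangle$.

A solution of the wave equation for $P$ that starts near $Z=0$ stays, for times up to $c/h$, in the ball where $P$ and $H_p$ agree. During that time it also solves the wave equation for $H_p$. Hence $\mu$ and $\mu'$ agree on even Schwartz functions with Fourier support in $[-c/h,c/h]$.

The measure $\mu'$ has uniform polynomial growth. By Lemmas 2 and 4, in which $T$ is arbitrary, it gives mass $O(h^\vartheta)$ to intervals of length $h$ in any bounded region. Both properties pass to $\mu$. To see this, take an even Schwartz function $\Psi\ge1_{[-1,1]}$ with Fourier support in $[-c,c]$. Then test on $\Psi(k/k_0)$ for $k_0\ge1$, and on $\sum_\pm\Psi((k\pm k_0)/h)$.

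We may assume $\operatorname{supp}\varphi\subset[1/2,T]$. Put $\Phi(k)=\varphi(k^2)$ and $\Phi_h=\chi(2hD_k/c)\Phi$. The two measures agree on $\Phi_h$. For $k\ge\sqrt T+1$, the difference $\Phi-\Phi_h$ is $O(h^\infty\langle k\rangle^{-\infty})\|\varphi\|_{L^1}$. Moreover, by the standard approximation estimates in $BV$ and $B^\sigma_{1,\infty}$,
$$\sum_j\sup_{[jh,(j+1)h]}|\Phi-\Phi_h|\le h^{-1}\|\Phi-\Phi_h\|_{L^1}+\operatorname{Var}(\Phi-\Phi_h)\lesssim h^{\sigma-1}\|\varphi\|_{(\sigma)}.$$
Integrating $|\Phi-\Phi_h|$ against $\mu+\mu'$ proves the lemma. ∎

In sums, $\kappa$ now runs over the dyadic scales $2^{-j}\kappa_1$. For a bounded operator $\mathcal T$ and a dyadic $\kappa_0$,
$$\begin{aligned}\langle\mathcal T\delta_{\kappa_1}v,\delta_{\kappa_1}v'\rangle={}&\langle\mathcal T\delta_{\kappa_0}v,\delta_{\kappa_0}v'\rangle\\&+\sum_{\kappa_0<\kappa\le\kappa_1}\Big(\langle\mathcal T\delta_\kappa v,(\delta_\kappa-\delta_{\kappa/2})v'\rangle+\langle\mathcal T(\delta_\kappa-\delta_{\kappa/2})v,\delta_{\kappa/2}v'\rangle\Big).\end{aligned}\tag{3.1}$$
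After dilation to its own scale $\kappa$, each term is $\kappa^d\langle\mathcal Tb,a\rangle$ with fixed radial packets $a,b$. In each term of the sum, one packet has Fourier support in $\frac12\le|\xi|\le2$.

## 4. The expansion at one scale

Here the model is smooth, $|\kappa^2\operatorname{Re}\zeta|\lesssim1$ and $\eta\lesssim1$. The constants in these two conditions are arbitrary. We may therefore use Cauchy's estimate: a $\zeta$-derivative costs a factor $\eta^{-1}$.

Put $\|u\|_*=\|(1+\kappa^2D^2)u\|$. The elliptic estimate for $P$ gives
$$\|Rf\|_*\lesssim\|Rf\|+\|f\|. \tag{4.1}$$
The letter $B$, with any decorations, denotes an operator $\sum_{|\alpha|\le2}\tilde w_\alpha(\epsilon\kappa^2Y)(\kappa D)^\alpha$ with $\tilde w_\alpha$ bounded in $C_b^\infty$. Thus $\|Bu\|+\|B^*u\|\lesssim\|u\|_*$.

On functions of $(Y,\zeta)$, define
$$J_j=Y_j+2iD_j\partial_\zeta .$$
These operators commute with each other and with $Q_0-\zeta$. Furthermore,
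$$[B,J_j]=B'+\epsilon B''\partial_\zeta,\qquad [Q-\zeta,J_j]=\epsilon\Big(\sum_kB_{jk}J_k+B_j+B_j'\partial_\zeta\Big). \tag{4.2}$$
The first identity is immediate. For the second, note that $[\kappa^{-2}W,D_j]=\epsilon B$. Since $w_\alpha(0,0)=0$ for $\alpha\neq0$, Taylor's formula also gives
$$[\kappa^{-2}W,Y_j]=\epsilon\sum_k\tilde B_{jk}\,\kappa Y_k+\epsilon B_j,$$
with $\tilde B_{jk}$ of order at most one. Now substitute $\kappa Y_k=\kappa J_k-2i\kappa D_k\partial_\zeta$.

**Lemma 6.** *If $a$ is annular and $\epsilon\le\eta\le1$, then for every $n\ge0$,*
$$|\partial_\zeta^{n+1}F|\lesssim\eta^{\vartheta-2-n}\big(\eta^{1/2}+\epsilon/\eta\big)^n .$$

*Proof.* Put $\Lambda=\eta^{\vartheta/2-1}$ and $S=1+\epsilon/\eta^2$. For $\eta\gtrsim\epsilon$ and any packets, Lemma 2 gives
$$|\partial_\zeta F_{a,b}|=|\langle R(\zeta)b,R(\bar\zeta)a\rangle|\lesssim\Lambda^2. \tag{4.3}$$
Together with Cauchy's estimate, this settles the range $\eta\le C_0\epsilon$. Assume $\eta\ge C_0\epsilon$, with $C_0$ large depending on $n$.

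The function $u=R(\zeta)b$ is holomorphic with values in the Schwartz space, by elliptic regularity and commutation with $Y$. Since $b$ does not depend on $\zeta$,
$$J^\alpha u=R(Y^\alpha b+e_\alpha),\qquad e_\alpha=[Q-\zeta,J^\alpha]u .$$
We claim that
$$\|J^\alpha u\|_*\lesssim S^{|\alpha|}\Lambda,\qquad \|e_\alpha\|\lesssim\eta S^{|\alpha|}\Lambda. \tag{4.4}$$
For $\alpha=0$ this follows from Lemma 2 and (4.1). In general, (4.2) shows that $e_\alpha$ is a sum of terms of two kinds:
$$\epsilon B(\epsilon\partial_\zeta)^kJ^\beta u\quad(|\beta|+k\le|\alpha|),\qquad \epsilon B(\epsilon\partial_\zeta)^k\partial_\zeta J^\beta u\quad(|\beta|+k<|\alpha|).$$
Induction and Cauchy's estimate give
$$\|e_\alpha\|\lesssim\epsilon\sum_{|\beta|=|\alpha|}\|J^\beta u\|_*+\frac\epsilon\eta S^{|\alpha|-1}\Lambda .$$
Lemma 2 and (4.1) give $\|J^\alpha u\|_*\lesssim\Lambda+\eta^{-1}\|e_\alpha\|$. Sum over all $\alpha$ of the given length, and absorb the top order terms using $\epsilon/\eta\le1/C_0$. This proves (4.4).

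Since $a$ is annular, $a=\sum_jD_j^na_j$ with packets defined by $\hat a_j=\xi_j^n\hat a/\sum_k\xi_k^{2n}$. Hence
$$(2i\partial_\zeta)^nF=\sum_j\langle(J_j-Y_j)^nu,a_j\rangle .$$
The commutator $[J_j,Y_j]=2\partial_\zeta$ commutes with both $J_j$ and $Y_j$. So $(J_j-Y_j)^n$ is a linear combination of the operators $\partial_\zeta^qY_j^kJ_j^l$ with $k+l+2q=n$. Writing $J_j^l=J^\alpha$, we have
$$\langle Y_j^kJ_j^lu,a_j\rangle=F_{Y_j^ka_j,\,Y_j^lb}+\langle e_\alpha,R(\bar\zeta)Y_j^ka_j\rangle .$$
By (4.3), (4.4) and Cauchy's estimate, the $\zeta$-derivative of this expression is $O(S^l\Lambda^2)$. Therefore
$$|\partial_\zeta^{n+1}F|\lesssim\Lambda^2\sum_{l+2q\le n}\eta^{-q}S^l\lesssim\Lambda^2\big(\eta^{-1/2}+\epsilon/\eta^2\big)^n.\qquad∎$$

**Proposition 7.** *Suppose that $a$ or $b$ is annular, or that $\gamma_b(\zeta)\gtrsim1$. For all integers $N,M\ge1$ and all $0<\eta\lesssim1$,*
$$|\rho_N|\lesssim\Theta(\epsilon,\eta):=\begin{cases}\epsilon^N+\epsilon^\vartheta\eta^{-1}(1+\eta/\epsilon)^{-M},&\epsilon\le1,\\ \epsilon^{N-1}+\eta^{-1},&\epsilon>1.\end{cases}$$

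*Proof.* By Lemma 1, $|F_r|\lesssim1$. This proves the case $\epsilon>1$. For $\epsilon\le1$, it allows us to replace $\rho_N$ by $\rho=\rho_{N'}$ with $N'=2N+M+1$. If $\gamma_b\gtrsim1$, then (2.4) gives $|\rho|\lesssim\epsilon^{N'}/\eta$, which suffices.

By symmetry it remains to treat annular $a$. Put $\eta_1=\epsilon^{1/4}$. For $\eta\ge\eta_1/2$, (2.4) gives
$$|\rho|\lesssim\epsilon^{N'/2-1/4}\le\epsilon^N .$$

For $\epsilon\le\eta\le\eta_1$, expand $\rho$ to order $n$ about the point at height $\eta_1$ on the same vertical half-line. The Taylor polynomial is $O(\epsilon^N)$ by Cauchy's estimate. By Lemmas 1 and 6, the remainder is at most a constant times
$$\int_\eta^{\eta_1}\Big(t^n+t^{\vartheta-2}(t^{1/2}+\epsilon/t)^n\Big)dt\lesssim\eta_1^{n/2-1}+\eta^{\vartheta-1}(\epsilon/\eta)^n .$$
For large $n$ this is $O(\Theta)$.

For $\eta<\epsilon$, Lemmas 1 and 2 give $|\partial_\zeta\rho|\lesssim1+\epsilon^\vartheta\eta^{-2}$. Integrating down from height $\epsilon$ gives $|\rho|\lesssim\epsilon^\vartheta/\eta$. ∎

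## 5. Proof of Theorem 1(a) and (b)

Use the normal model. Since $\sigma-1+\vartheta\ge s$, Lemma 5 reduces the problem to $\langle\varphi(P)\delta_{\kappa_1}v,\delta_{\kappa_1}v'\rangle$.

### The case $\sigma>1$

Let $G(z)=\langle(P-z)^{-1}\delta_{\kappa_1}v,\delta_{\kappa_1}v'\rangle$. Let $G_r(z)$ be its formal coefficients, that is, the $F_r$ at scale $1$.

For nonreal $z$ in a bounded set, put $y=|\operatorname{Im}z|$ and $\omega=\operatorname{dist}(z,\operatorname{spec}V_0)\ge y$. Apply (3.1) with the largest dyadic $\kappa_0$ satisfying $8\kappa_0^2\le\omega$. Then $\kappa_0^2\asymp\omega$, and the first term of (3.1) has $\gamma_b\ge4$. Proposition 7 and Lemma 1 apply to every term and give
$$\Big|G-\sum_{r<N}h^rG_r\Big|\lesssim\sum_{\kappa^2\gtrsim\omega}\kappa^{d-2}\,\Theta(h/\kappa^3,y/\kappa^2),\qquad |G_r|\lesssim\sum_{\kappa^2\gtrsim\omega}\kappa^{d-2-3r}. \tag{5.1}$$

We use Dyn'kin's extension [D]. Let $\tilde\varphi(t+iy)$ be $e^{-yD_t}\chi(yD_t)\varphi(t)$, multiplied by a smooth cutoff to a complex neighbourhood of $\operatorname{supp}\varphi$ of fixed width. Before the cutoff, its $\bar\partial$-derivative is $y^{-1}$ times a Littlewood–Paley piece of $\varphi$ at frequency $|y|^{-1}$. The cutoff contributes $O(|y|^\infty)\|\varphi\|_{L^1}$. Hence
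$$\int|\bar\partial\tilde\varphi(t+iy)|\,dt\lesssim|y|^{\sigma-1}\|\varphi\|_{(\sigma)},\qquad \varphi(P)=\frac1\pi\int\bar\partial\tilde\varphi(z)(P-z)^{-1}\,dt\,dy. \tag{5.2}$$

Define
$$\langle f_r(\varphi,x)v,v'\rangle=\frac1\pi\int\bar\partial\tilde\varphi\;G_r\,dt\,dy .$$
By (5.1) and (5.2), this is bounded by $C\|\varphi\|_{(\sigma)}\sum_\kappa\kappa^{3(s_*-r)}$, which is finite for $r<s_*$. The bound also holds for a slightly smaller $\sigma$, and in that norm the mollifications of $\varphi$ converge to $\varphi$. So $f_r(\varphi,x)$ is the limit of its values on the mollifications.

Take $N=\lceil s\rceil$ and integrate the first bound in (5.1) against $y^{\sigma-1}dy$. The scale $\kappa$ occurs only for $y\lesssim\kappa^2$. Substituting $y=\kappa^2\eta$ produces the factor $\kappa^{d-2+2\sigma}=(h/\epsilon)^{s_*}$. With $M>\sigma$, the total error is therefore at most $C\|\varphi\|_{(\sigma)}$ times
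$$h^{s_*}\Big(\sum_{\epsilon>1}\epsilon^{N-1-s_*}+\sum_{h\lesssim\epsilon\le1}\big(\epsilon^{N-s_*}+\epsilon^{\sigma-1+\vartheta-s_*}\big)\Big),$$
where $\epsilon$ runs over a geometric progression of ratio $8$.

The first sum converges because $N-1<s_*$. The others contribute $O(h^{\min\{t,s_*\}})$ for $t=N$ and $t=\sigma-1+\vartheta$, with a logarithm if $t=s_*$. Both values of $t$ are at least $s$. So a logarithm survives only if $t=s=s_*$.

For $t=N$, this says that $s=s_*$ is an integer. For $t=\sigma-1+\vartheta$ and $\sigma>1$, it forces $d\ge3$ and $s=\sigma=d-2$, again an integer. This proves (1.2). For smooth $\varphi$, uniqueness of asymptotic expansions identifies our $f_r$ with those in (1.1).

For (b), choose $\tilde\varphi$ supported where $\omega\ge c/2$. Only scales $\kappa\asymp1$ occur. With $N=\lceil\sigma\rceil$ and $\vartheta=1$, the error is $O(h^N+h^\sigma)\|\varphi\|_{(\sigma)}$.

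### The case $\sigma=1$

Here $s=\vartheta$. By Stieltjes integration by parts, it suffices to prove $\mathcal R_p(x,\lambda)=O(h^\vartheta)$ uniformly in $\lambda\le T$.

Apply (3.1) to $\mathcal T=1_{(-\infty,\lambda]}(P)-1_{(-\infty,\lambda]}(P_0)$, with $\kappa_0$ the largest dyadic scale not exceeding $h^{1/3}$. The contribution of $P_0$ to the left side is exactly the Weyl term. The first term on the right is $O(\kappa_0^d)=O(h^\vartheta)$. The other terms are $\kappa^d\mathcal E(a,b)$ with $\epsilon\le1$.

Use Lemma 3 with $\eta_0=\epsilon$. Estimate $\rho_1$ by Proposition 7 for $\eta\le1$ and by (2.4) for $\eta\ge1$, and estimate the error term by Lemma 2. This gives
$$\kappa^d|\mathcal E(a,b)|\lesssim\kappa^d\epsilon^\vartheta=h^\vartheta\kappa^{d-3\vartheta}. \tag{5.3}$$
For $d\ge4$ these bounds sum to $O(h)$.

For $d\le3$, call $\kappa$ *resonant* if $(\lambda-\nu)/\kappa^2\in[1/8,8]$ for some eigenvalue $\nu$ of $V_0$. There are at most $4m$ resonant scales, and (5.3) suffices for them.

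At any other scale the annular packet, say $a$, has $\gamma_a(\zeta_\pm(\eta))\gtrsim1+\eta$. Moreover,
$$F_1=-\langle Q_1R_0b,R_0^*a\rangle=0 .$$
Indeed, both $R_0b$ and $R_0^*a$ are radial. The rotation field in (2.1) annihilates them, and the other term of (2.1) is odd.

Thus $\rho_1=\rho_2=O(\epsilon^2\eta^{-1}(1+\eta)^{-1})$ by (2.4). At $\eta=\epsilon$, Lemmas 1 and 2 give $\|Ra\|\lesssim1$ and $\|Rb\|\lesssim\epsilon^{\vartheta/2-1}$, and likewise for $R_0$. Lemma 3 now yields
$$|\mathcal E(a,b)|\lesssim\epsilon^2\log(2/\epsilon)+\epsilon^{1+\vartheta/2}\lesssim\epsilon^{\vartheta+1/2}.$$
The non-resonant scales therefore contribute $O(h^\vartheta\sum\epsilon^{1/2})=O(h^\vartheta)$. ∎

## 6. Lipschitz potentials

In this section $d\ge3$, so $\vartheta=1$ and $\kappa^d\epsilon\lesssim h$. The key point is part (iii) of the next lemma: there is no logarithmic loss between two packets that move in the same direction.

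**Lemma 8.** *For a Lipschitz model and $\epsilon\le1$, the following hold.*

*(i) If $a$ or $b$ is annular, then $|\mathcal E(a,b)|\lesssim\epsilon\log(2/\epsilon)$.*

*(ii) If $\gamma_a(\lambda/\kappa^2)\gtrsim1$ or $\gamma_b(\lambda/\kappa^2)\gtrsim1$, then $|\mathcal E(a,b)|\lesssim\epsilon$.*

*(iii) If $\hat a$ and $\hat b$ are supported in the same half-space $\{\xi\cdot\xi_0>0\}$, then $|\mathcal E(a,b)|\lesssim\epsilon$.*

*(iv) Let $a$ and $b$ be scalar functions times the same eigenvector of $V_0$, with eigenvalue $\nu$, and let them have Fourier support in $\frac13\le|\xi|\le3$. If $(\lambda-\nu)/\kappa^2\notin[1/10,10]$, then $|\mathcal E(a,b)|\lesssim\epsilon^2$.*

*Proof.* We may assume that $\epsilon$ is small. Write $\rho=\rho_{a,b}$ for $\rho_1$, and take $\eta_0=C_0\epsilon$ with $C_0$ large. Lemmas 1–3 give
$$|\mathcal E(a,b)|\lesssim\epsilon+\sum_\pm\Big(\int_{\eta_0}^1|\rho(\zeta_\pm(\eta))|\,d\eta+\eta_0|\rho(\zeta_\pm(\eta_0))|\Big). \tag{6.1}$$
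Below, $\eta_0\le\eta\le1$, $u=R(\zeta)b$, $\Lambda=\eta^{-1/2}$ and $\tau=\eta+\epsilon/\eta=\eta S$.

**(i)** Assume that $a$ is annular. The second identity in (4.2) remains valid. The only change is that the zero order coefficient of $B_j'$ is merely bounded. Since $u\in H^3$ and $Y_ju\in H^2$, the step $|\alpha|=1$ in the proof of (4.4) is unchanged. It gives
$$J_ju=R(Y_jb+e_j),\qquad \|J_ju\|_*\lesssim S\Lambda,\qquad e_j=\epsilon B_j'\partial_\zeta u+O_{L^2}(\epsilon S\Lambda). \tag{6.2}$$

Write $a=\sum D_ja_j$ with annular $a_j$, so that $2i\partial_\zeta F=\sum_j\langle(J_j-Y_j)u,a_j\rangle$. The same identities hold for $Q_0$, with $e_j=0$. Subtracting them gives
$$2i\,\partial_\zeta\rho_{a,b}=\sum_j\Big(\rho_{a_j,Y_jb}-\rho_{Y_ja_j,b}+\langle e_j,R(\bar\zeta)a_j\rangle\Big). \tag{6.3}$$
The last term is $O(\epsilon\eta^{-2})$. By (2.4), $|\rho|\lesssim\epsilon\eta^{-3}$ for all pairs of packets. Integrating (6.3) down from $\eta=1$ improves this to $\epsilon\eta^{-2}$ for all pairs with $a$ annular. A second integration gives
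$$|\rho|\lesssim\epsilon/\eta. \tag{6.4}$$
Now (6.1) proves (i).

**(ii)** If $\gamma_a\gtrsim1$, then Lemmas 1 and 2 give
$$|\rho|=|\langle Rb,(Q-Q_0)R_0(\bar\zeta)a\rangle|\lesssim\epsilon\eta^{-1/2}.$$
Insert this in (6.1). The other case is symmetric.

**(iii)** After a rotation, the half-space is $\{\xi_1>0\}$. We first prove the outgoing estimate
$$\|R(\zeta)b\|_{L^2(\pm Y_1<1)}\lesssim\tau^{1/8}\Lambda\qquad\text{for }\pm\operatorname{Im}\zeta>0. \tag{6.5}$$

Choose real $c,q\in C_c^\infty(\{\xi_1>0\})$ with $c=1$ on $\operatorname{supp}\hat b$ and $q=\sqrt{\xi_1}$ on $\operatorname{supp}c$. Put $U=c(D)u$. Then $(Q-\zeta)U=b+[Q,c(D)]u$. Schur's test gives $\|[Q,c(D)]u\|\lesssim\epsilon\|u\|_*\lesssim\epsilon\Lambda$. In particular $\|U-u\|\lesssim\tau\Lambda$.

Let $\ell=\tau^{1/4}/\eta\ge1$ and $\Omega=\Omega_0(Y_1/\ell)$, where $\Omega_0\in C_b^\infty(\mathbb R)$ is real and $\Omega_0(0)=0$. We use the identities
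$$\langle i[Q,\Omega]U,U\rangle=2\operatorname{Im}\langle QU,\Omega U\rangle,\qquad i[D^2,\Omega]=D_1\Omega'+\Omega'D_1,\qquad D_1U=q(D)^2U .$$
Four error terms arise.

- Since $\|\Omega b\|\lesssim1/\ell$, the source $b$ contributes $O(\Lambda/\ell)=O(\tau^{1/4})$.
- The term $[Q,c(D)]u$ contributes $O(\epsilon\Lambda^2)=O(\tau)$.
- By (6.2), $\kappa\|Y_ku\|\lesssim\|J_ku\|+\|\partial_\zeta u\|_*\lesssim\Lambda/\eta$. Since $|w_\alpha|\lesssim\epsilon\kappa^2\langle Y\rangle$ for $\alpha\ne0$, the commutator $[\kappa^{-2}W,\Omega]$ contributes $O(\epsilon\Lambda^2/(\eta\ell))=O(\tau^{3/4})$.
- Commuting $q(D)$ with $\Omega'$ contributes $O(\Lambda^2/\ell^2)=O(\tau^{1/2})$.

Consequently
$$\operatorname{Im}\zeta\,\langle\Omega U,U\rangle-\langle\Omega'q(D)U,q(D)U\rangle=O(\tau^{1/4}). \tag{6.6}$$

First take $\Omega_0=\arctan$. Since $\eta\|U\|^2\lesssim1$, we get $\|\langle Y_1/\ell\rangle^{-1}q(D)U\|^2\lesssim\ell$. The function $U$ is the convolution of $q(D)U$ with a fixed Schwartz function. Hence
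$$\|U\|^2_{L^2(|Y_1|\le\ell)}\lesssim\ell=\tau^{1/4}\Lambda^2 .$$

Next, if $\operatorname{Im}\zeta>0$, take $\Omega_0$ nonincreasing, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. The left side of (6.6) is then a sum of two nonnegative terms, so $\|U\|^2_{L^2(Y_1<-\ell)}\lesssim\tau^{1/4}\Lambda^2$. If $\operatorname{Im}\zeta<0$, use the reflected function. This proves (6.5).

Now use (6.3) with $a=D_1a_1$ and $a_j=0$ for $j>1$. Put $u^*=R(\bar\zeta)a_1$, and suppose that $\operatorname{Im}\zeta>0$; the other case is symmetric. Let $\psi(Y_1)$ be smooth, equal to $0$ for $Y_1\le-1$ and to $1$ for $Y_1\ge1$. Then
$$\langle B_1'\partial_\zeta u,u^*\rangle=\langle B_1'(\psi\,\partial_\zeta u),u^*\rangle+\langle(1-\psi)\partial_\zeta u,(B_1')^*u^*\rangle .$$
The first term involves $u^*$ only on $Y_1>-1$. The second involves $\partial_\zeta u$ only on $Y_1<1$. By (6.5) and Cauchy's estimate, both are $O(\tau^{1/8}\Lambda^2/\eta)$.

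Combining this with (6.2)–(6.4) gives $|\partial_\zeta\rho|\lesssim\epsilon\eta^{-2}\tau^{1/8}$. Integrating from $\eta=1$, we obtain
$$|\rho|\lesssim\epsilon\eta^{-1}\big(\eta^{1/8}+(\epsilon/\eta)^{1/8}\big).$$
The right side of (6.1) is therefore $O(\epsilon)$.

**(iv)** The $Q_0$-spectra of $a$ and $b$ lie in the segment $\kappa^{-2}\nu+[1/9,9]$, which is at distance $\gtrsim1$ from $\lambda/\kappa^2$. Let $\Pi'=\Pi$ if the segment lies above $\lambda/\kappa^2$, and $\Pi'=1-\Pi$ otherwise. Then $\mathcal E(a,b)=\pm\langle\Pi'b,\Pi'a\rangle$.

Surround the segment by a contour at a small fixed distance. The function $\Pi'R(\zeta)$ is holomorphic and bounded on and inside this contour. Thus
$$\Pi'a=-\frac1{2\pi i}\oint\Pi'R_0a\,d\zeta=-\frac1{2\pi i}\oint\Pi'R\,(Q-Q_0)R_0a\,d\zeta=O_{L^2}(\epsilon)$$
by Lemma 1. The same holds for $b$. ∎

### Proof of the estimate in Theorem 2(a)

Use Lemma 5 and (3.1) as in the case $\sigma=1$ of Section 5. The lowest term is $O(h^{d/3})$. Each of the at most $4m$ resonant scales contributes $O(h\log(1/h))$, by Lemma 8(i). Each of the other $O(\log(1/h))$ scales contributes $O(h)$, by Lemma 8(ii). ∎

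### Proof of Theorem 2(b)

By a partition of unity, we may assume that $\theta$ is real and supported in a small chart in which the bundles are trivialized and $\nabla^L=d-iA$. Interpolate the data to constants outside a neighbourhood of $\operatorname{supp}\theta$, and conjugate by $(\det g)^{1/4}$. This gives an operator $\tilde H$ on $L^2(\mathbb R^d,\mathbb C^m)$. Let $\tilde\Pi=1_{(-\infty,\lambda]}(\tilde H)$.

For $x\in\operatorname{supp}\theta$, conjugate by $e^{iA(x)\cdot(y-x)/h}$ and substitute $y=x+hg(x)^{-1/2}Z$. This turns $\tilde H$ into a Lipschitz model $P_x$ of $H_p$ at $x$, uniformly in $x$. The frequency dual to $Z$ is
$$\Xi(x,\xi)=g(x)^{-1/2}(\xi-A(x)).$$

With $\kappa_0\asymp h^{1/3}$ as before, write
$$\chi(\xi/\kappa_1)=\chi(\xi/\kappa_0)+\sum_{\kappa_0<\kappa\le\kappa_1}\ \sum_{i\ge1}\chi_i(\xi/\kappa).$$
Here the finitely many real cutoffs $\chi_i$ are each supported in $\frac12\le|\xi|\le2$ and in an open half-space. Choose real $\tilde\chi_i$ equal to $1$ near $\operatorname{supp}\chi_i$, supported in the same half-space and in $\frac13\le|\xi|\le3$. At the scale $\kappa_0$ use $\chi_0=\chi$ and $\tilde\chi_0=\chi(\cdot/4)$. Choose a real $\tilde\theta\in C_c^\infty$ equal to $1$ near $\operatorname{supp}\theta$.

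Let $\mathsf A_{\kappa i}$ and $\mathsf B_{\kappa i}$ be the left $h$-quantizations of $\theta(x)\chi_i(\Xi/\kappa)$ and $\tilde\theta(x)\tilde\chi_i(\Xi/\kappa)$. Computing traces from kernels and applying Lemmas 4 and 5 to $P_x$, we get
$$\int\theta\operatorname{tr}\mu_{p,x}(1_{(-\infty,\lambda]})\,dv_X=h^d\sum_{\kappa,i}\operatorname{tr}(\mathsf A_{\kappa i}\tilde\Pi)+O(h).$$

The symbols are supported in a fixed compact set, and each derivative costs at most $Ch^{-1/3}$. The symbol of $\mathsf B_{\kappa i}$ equals $1$ near the support of the symbol of $\mathsf A_{\kappa i}$. The standard calculus for the class $S_{1/3}$ [DS, Chs. 7 and 9] therefore gives
$$\mathsf A_{\kappa i}=\mathsf B_{\kappa i}^*\mathsf A_{\kappa i}+O(h^\infty)$$
in trace norm, uniformly in $\kappa$. By cyclicity of the trace, $\operatorname{tr}(\mathsf A_{\kappa i}\tilde\Pi)=\operatorname{tr}(\mathsf A_{\kappa i}\tilde\Pi\mathsf B_{\kappa i}^*)+O(h^\infty)$.

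The diagonal of the kernel of $\mathsf A\tilde\Pi\mathsf B^*$ has trace $\sum_v\langle\tilde\Pi\mathsf B^*\delta_xv,\mathsf A^*\delta_xv\rangle$, where $v$ runs over any orthonormal basis. At each $x$ we choose an eigenbasis of $V(x)$. Passing to $P_x$ at scale $\kappa$ gives
$$h^d\operatorname{tr}(\mathsf A_{\kappa i}\tilde\Pi\mathsf B_{\kappa i}^*)=\int\theta\sum_v\kappa^d\langle\Pi b_{iv},a_{iv}\rangle\,dv_X,\qquad \hat a_{iv}=\chi_iv,\quad \hat b_{iv}=\tilde\chi_iv .$$
Since $\chi_i\tilde\chi_i=\chi_i$, replacing $\Pi$ by $\Pi_0$ and summing over $\kappa$ and $i$ gives exactly the Weyl term.

It remains to bound $\sum_{\kappa,i}\kappa^d|\mathcal E(a_{iv},b_{iv})|$ for each $x$ and $v$. The scale $\kappa_0$ contributes $O(\kappa_0^d)=O(h)$. Lemma 8(iv) applies to all but boundedly many of the other scales, and these contribute $\sum\kappa^d\epsilon^2\lesssim h\sum\epsilon\lesssim h$. Each remaining scale contributes $O(\kappa^d\epsilon)=O(h)$, by Lemma 8(iii). ∎

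### Proof of Theorem 2(c)

Choose a smooth $\psi$ with $0\le\psi\le1$ and $\psi=0$ on $X_0$, such that $\theta=1-\psi^2$ has compact support in the open set where $V$ is Lipschitz. Lemma 5 uses only that $H_p$ is self-adjoint, is bounded below, and agrees with the model near $x$. So (b) holds for this $\theta$.

The spectrum below $\lambda+c$ is discrete, because $H_p+C\theta\ge\lambda+c$ for large $C$ and $\theta$ is relatively compact. Let $u$ be a normalized eigensection with eigenvalue at most $\lambda$. The IMS localization formula gives
$$(\lambda+c)\|\psi u\|^2\le\lambda\|\psi u\|^2+h^2\|\nabla\psi\|_\infty^2 .$$
Hence $\langle\theta u,u\rangle=1-O(h^2)$. Summing over these eigensections and using (b),
$$(1-O(h^2))N_p(\lambda)=c_d\,p^d\int\operatorname{tr}(\lambda-V)_+^{d/2}\,dv_X+O(p^{d-1}).\qquad∎$$

## 7. Sharpness

In all three examples, $L$ and $E$ are trivial line bundles with trivial connections. The first two prove Theorem 1(c).

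**The exponent cannot exceed $\sigma$.** Let $X=S^d$ and $V=0$. The eigenvalues $h^2k(k+d-1)$ have gaps of length about $2h$ near $1$. Let $\lambda$ be the midpoint of such a gap. Take $\varphi(t)=\psi((t-\lambda)/h)$, with $0\le\psi\in C_c^\infty(-\frac12,\frac12)$ nonzero.

Then $\mu_{p,x}(\varphi)=0$ and $f_0(\varphi,x)\asymp h$. By (5.1), each $G_r$ is bounded near $z=1$. Stieltjes inversion therefore gives $f_r(\varphi,x)=O(\|\varphi\|_{L^1})=O(h)$. So the remainder is comparable to $h\asymp h^\sigma\|\varphi\|_{(\sigma)}$, however many terms are kept.

**The exponent cannot exceed $s_*$.** Let $X=\mathbb R^d$ and $V=\sin x_1$. Take $\varphi(t)=\psi(h^{-2/3}t)$, with $0\le\psi\in C_c^\infty(-3,-2)$ nonzero. For $|x|\le h^{2/3}$ the support of $\varphi$ lies below $V(x)$, so every $f_r(\varphi,x)$ vanishes.

Under $x=h^{2/3}Y$, the operator $h^{-2/3}H_p$ converges in the strong resolvent sense to $D^2+Y_1$. The Airy function representation shows that the continuous kernel of $\psi(D^2+Y_1)$ is strictly positive on the diagonal. So $\langle\psi(D^2+Y_1)u,u\rangle>0$ for some $u$ supported in the unit ball. Since $\varphi(H_p)\ge0$, it follows that
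$$\int_{|x|\le h^{2/3}}K_{\varphi(H_p)}(x,x)\,dx\gtrsim1 .$$
At some such $x$, therefore, $\mu_{p,x}(\varphi)\gtrsim h^{d/3}\asymp h^{s_*}\|\varphi\|_{(\sigma)}$.

**The logarithm in Theorem 2(a).** Let $X=\mathbb R^3$ and $V(x)=h\cos(2|x|/h)$. These potentials have uniformly bounded Lipschitz norms. At $x=0$, before adding a constant, the model is $P=D^2+h\cos(2|Z|)$.

Apply Lemma 3 to the pair $P$, $D^2$, with $a=b=\delta_{\kappa_1}$, $\lambda=1$ and $\eta_0=h$. Put $z=1+iy$ and $u_0=(D^2-z)^{-1}b$. The resolvent identity gives
$$\rho_1(z)=-h\int\cos(2|Z|)\,u_0^2\,dZ+O(h^2y^{-1}\|u_0\|^2).$$
For $y\ge1$ this is $O(h/y^2)$. For $0<y\le1$ we have $\|u_0\|^2\lesssim1/y$ and
$$u_0=\frac{e^{i\sqrt z|Z|}}{4\pi|Z|}+O_{L^2}(1),\qquad \int_0^\infty\cos(2r)\,e^{2i\sqrt z\,r}\,dr=\frac{\sqrt z}{2y}.$$
Hence
$$\rho_1(z)=-\frac h{8\pi y}+O(hy^{-1/2}+h^2y^{-2}).$$
Lemmas 2–4, together with $V(0)=h$, now give
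$$\mathcal R_p(0,1)=\frac{\log p}{8\pi^2p}+O(p^{-1}).$$
This completes the proof of Theorem 2(a).
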